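# The heat kernel with an inverse square potential: a proof by two barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishige, Kabeya and Ouhabaz proved a weighted Gaussian upper bound for the heat kernel of a nonnegative Schrödinger operator whose radial potential has inverse square behaviour at zero and at infinity. We prove it by comparing the kernel with two explicit supersolutions. The proof removes their extra hypothesis on critical operators and gives any Gaussian constant larger than 4. The maximum principle also yields the matching lower bound, which holds exactly under that extra hypothesis.

## 1. Introduction

Let $N\ge2$, $\nu=(N-2)/2$ and $X=\mathbb R^N\setminus\{0\}$. We identify radial functions with functions of $r=|x|$. Let $V\in C((0,\infty))$ satisfy

$$
r^2V(r)=\lambda_1+O(r^{\theta})\quad(r\to0),\qquad r^2V(r)=\lambda_2+O(r^{-\theta})\quad(r\to\infty), \tag{1}
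$$

where $\theta>0$ and $\lambda_1,\lambda_2\ge-\nu^2$. Put $k_j=\sqrt{\lambda_j+\nu^2}$ and $A^\pm(\lambda_j)=-\nu\pm k_j$. Assume throughout that

$$
q(f):=\int\big(|\nabla f|^2+Vf^2\big)\,dx\ge0\qquad\text{for all } f\in C_c^\infty(X).
$$

Let $H=-\Delta+V$ be the associated Friedrichs operator and $p(x,y,t)$ its heat kernel. The operator $H$ is *subcritical* if for every $W\in C_c^\infty(\mathbb R^N)$ we have $H-\delta W\ge0$ for small $\delta>0$. Otherwise it is *critical*.

There is a unique radial solution $U$ of $\Delta U=VU$ with $U(r)\sim r^{A^+(\lambda_1)}$ as $r\to0$, and it is positive (Lemma 1). Set

$$
\phi_t(x)=\frac{U(\min\{|x|,\sqrt t\})}{U(\sqrt t)}=\frac{U(x)}{U(\max\{|x|,\sqrt t\})}.
$$

**Theorem A.** *For every $b>4$ there is a constant $C$ such that*

$$
0<p(x,y,t)\le C\,t^{-N/2}\,\phi_t(x)\phi_t(y)\,e^{-|x-y|^2/(bt)}\qquad(x,y\in X,\ t>0). \tag{2}
$$

**Theorem B.** *There are constants $c,C>0$ such that*

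$$
p(x,y,t)\ge c\,t^{-N/2}\,\phi_t(x)\phi_t(y)\,e^{-C|x-y|^2/t}\qquad(x,y\in X,\ t>0) \tag{3}
$$

*if and only if*

$$
H\text{ is subcritical,}\quad\text{or}\quad A^-(\lambda_2)>-N/2. \tag{$*$}
$$

We omit the origin because $U(0+)$ is $0$ or $\infty$ unless $\lambda_1=0$. When $\lambda_1=0$, the bounds extend to the origin by continuity.

### Previous results

For $V=\lambda r^{-2}$, such estimates are due to Liskevich and Sobol [LS] and to Milman and Semenov [MS]. See also [BFT, MT, MNS]. For potentials that are regular at the origin and decay quadratically, see Davies and Simon [DS] and Grigor'yan [G].

For the whole class (1), the best results I know are those of Ishige, Kabeya and Ouhabaz [IKO]:

- Their main result, Theorem 1.3, is (2) for some $b$, under the hypothesis $(*)$.
- Their Theorem 1.2 gives two-sided bounds when $U^2$ is an $A_2$ weight, with any $b>4$ in the upper bound.
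- Their Theorem 1.1 describes $U$, extending work of Murata [M].

Their proof of (2) uses Davies' exponential perturbation method, and mean value and Harnack inequalities for degenerate parabolic equations. It also needs a regularization of $V$ when $A^+(\lambda_1)\ge N/2$, and a sequence of comparison arguments.

The other standard route, used in [G, MT], passes to the measure $U^2dx$ and establishes volume doubling and Poincaré inequalities; see [GS]. It then relies on the theory that derives the parabolic Harnack inequality and Gaussian bounds from these properties.

### What is new

The main contribution is the proof of Theorem A in Section 3. It uses no Sobolev, Nash, Poincaré, mean value or Harnack inequality, and no energy estimate for the heat equation.

The new step is Lemma 2. If the pole $y$ is at distance at least $\varepsilon\sqrt t$ from the origin, one explicit supersolution gives the sharp bound for all $x$, including $x$ near the singularity. By symmetry, this controls the kernel with *any* pole on the paraboloid $|x|=\varepsilon\sqrt t$. A second barrier fills in the paraboloid. That barrier is the pure power case of the one in [IKO, Lemma 5.4], and we verify it in one line.

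Compared with [IKO], Theorem A drops $(*)$, and Theorem B replaces the $A_2$ condition by a necessary and sufficient one. Theorem A needs only Sections 2 and 3. Sections 4 and 5 prove Theorem B and recover Theorems 1.1 and 1.2 of [IKO]. The ODE and criticality arguments are classical in nature (compare [H, Chapter XI], [M], [DS]), and we give them in full.

Below, $c$ and $C$ are positive constants independent of the space and time variables. The notation $f\asymp g$ means $cg\le f\le Cg$.

## 2. Preliminaries

### The function $U$

**Lemma 1.** *The solution $U$ exists, is unique, and is positive. There is $K\ge1$ such that*

$$
r^2|V(r)|\le K,\qquad r|U'(r)|\le K\,U(r)\qquad(r>0). \tag{4}
$$

*As $r\to\infty$, one of the following holds for some $c>0$:*

- *$U$ is **small**: $r^\nu U(r)\sim c\,r^{-k_2}$.*
- *$U$ is **large**: $r^\nu U(r)\sim c\,r^{k_2}$ if $k_2>0$, and $r^\nu U(r)\sim c\log r$ if $k_2=0$.*

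*Proof.* Writing $U(r)=r^{-\nu}u(\log r)$ turns the equation into

$$
u''=Qu,\qquad Q(\tau)=\nu^2+e^{2\tau}V(e^\tau).
$$

The function $u=e^{k_1\tau}z$ solves this equation if

$$
z(\tau)=1+\int_{-\infty}^\tau E(\tau-\sigma)\big(Q(\sigma)-k_1^2\big)z(\sigma)\,d\sigma,\qquad E(\tau)=\int_0^\tau e^{-2k_1\rho}\,d\rho\le\tau .
$$

By (1), the integral operator has norm $O(e^{\theta\tau_0})$ on bounded continuous functions on $(-\infty,\tau_0]$. For $\tau_0$ sufficiently negative, the contraction principle gives a positive solution $z$ with $z(-\infty)=1$.

A second solution is $\tilde u=u\int_\tau^{\tau_0}u^{-2}$. At $-\infty$ it is asymptotic to $e^{-k_1\tau}/(2k_1)$, or to $|\tau|$ if $k_1=0$. Both solutions extend to $\mathbb R$. Since $\tilde u/u\to\infty$ at $-\infty$, every solution that is $o(\tilde u)$ there is a multiple of $u$. This proves existence and uniqueness. The same construction at $+\infty$ gives a basis consisting of a small and a large solution. Hence the stated alternative holds with some $c\ne0$.

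Suppose $U$ has a zero. The zero is simple, so $U$ takes a positive value and later a negative one. Let $\tilde U=r^{-\nu}\tilde u(\log r)$. For small $\delta>0$, the solution $U-\delta\tilde U$ keeps these two signs and is negative near $0$. It therefore has two zeros $r_1<r_2$.

Let $f$ equal this solution on $r_1<|x|<r_2$ and vanish elsewhere. Integration by parts gives $q(f)=0$. Thus $f$ minimizes $q$ among Lipschitz functions with compact support in $X$, so it solves $\Delta f=Vf$ weakly in $X$. This is impossible, since $f'$ jumps at $r_1$. Hence $U>0$ and $c>0$.

The bound on $V$ follows from (1). Choose $k>0$ with $Q\le k^2$. The function $h=u'/u$ is defined on all of $\mathbb R$ and satisfies $h'\le k^2-h^2$. If $h<-k$ somewhere, it blows up in finite forward time. If $h>k$ somewhere, it blows up in finite backward time. So $|h|\le k$, and $rU'/U=h-\nu$ is bounded. ∎

Put $v(r)=r^NU(r)^2$ and $\kappa=N/2+K\ge2$. Integrating (4) gives

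$$
\Big(\frac\rho r\Big)^{K}\le\frac{U(r)}{U(\rho)}\le\Big(\frac r\rho\Big)^{K},\qquad \frac{v(r)}{v(\rho)}\le\Big(\frac r\rho\Big)^{2\kappa}\qquad(0<\rho\le r). \tag{5}
$$

Since $v(r)\sim r^{2+2k_1}$ at $0$, the inequality

$$
\int_0^r v(\sigma)\,\frac{d\sigma}\sigma\le C_0\,v(r) \tag{6}
$$

holds for $r\le1$, with some $C_0\ge1$. At infinity there are two cases.

**(I)** *$U$ is large, or $k_2<1$.* Then $v$ grows like a positive power of $r$, possibly times $\log^2r$. After enlarging $C_0$, (6) holds for all $r$. Set $T=\infty$.

**(II)** *$U$ is small and $k_2\ge1$.* Then $v\asymp r^{2-2k_2}$ on $[1,\infty)$. Hence $v(r)\le Cv(\rho)$ for $r\ge\rho\ge1$, and no $C_0$ makes (6) true for all $r$. Set $T=1$.

Write $P=\partial_s-\Delta+V$. Since $\Delta U=VU$,

$$
P(Ug)=U(\partial_sg-\mathcal Lg),\qquad\text{where }\ \mathcal L=\Delta+2\frac{U'}U\,\partial_r . \tag{7}
$$

On radial functions, $\mathcal Lg=\frac rv\big(\frac vr g'\big)'$. Therefore

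$$
F(r)=\int_0^r\frac{\rho}{v(\rho)}\int_0^\rho v(\sigma)\,\frac{d\sigma}\sigma\,d\rho
$$

satisfies $\mathcal LF=1$. Fix $\varepsilon=(\kappa C_0)^{-1/2}<1$. By (6), $F(r)\le C_0r^2/2$ when $r^2\le T$. Hence

$$
0\le F(r)\le\frac{s}{2\kappa}\qquad\text{if } r\le\varepsilon\sqrt s\text{ and } s\le T. \tag{8}
$$

### Comparison

We use the weak maximum principle for $P$ only on bounded regions away from $x=0$, where $V$ is bounded.

Let $p_n$ be the Dirichlet heat kernel of $-\Delta+V$ on the annulus $\Omega_n=\{1/n<|x|<n\}$. We use the standard facts that $p_n$ is symmetric and positive, is continuous up to $\partial\Omega_n$ for positive times, and vanishes on $\partial\Omega_n$. Also $p_n\uparrow p$, by domain monotonicity and monotone convergence of forms [S]. The kernels are classical solutions of $Pu=0$, because $U$ is $C^2$ and the coefficients of $\mathcal L$ are $C^1$ on $X$.

If $w\ge0$ and $Pw\ge0$ on $X\times(0,\infty)$, the maximum principle on $\Omega_n$ gives

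$$
\int_{\Omega_n}p_n(x,z,t)\,w(z,\delta)\,dz\le w(x,t+\delta)\qquad(t,\delta>0). \tag{9}
$$

Finally, $\Gamma(z,s)=(4\pi s)^{-N/2}e^{-|z|^2/(4s)}$ denotes the Gauss kernel.

## 3. Proof of Theorem A

Fix $4<a<b$.

**Lemma 2 (first barrier).** *If $|y|\ge\varepsilon\sqrt t$, then for all $x\in X$,*

$$
p(x,y,t)\le C\,t^{-N/2}\phi_t(x)\,e^{-|x-y|^2/(bt)}.
$$

*Proof.* We use only the equation for $U$, its positivity, and (4). These properties and the conclusion are invariant under the rescaling

$$
V\mapsto R^2V(R\,\cdot),\qquad U\mapsto U(R\,\cdot)/U(R),\qquad p\mapsto R^Np(R\,\cdot,R\,\cdot,R^2\,\cdot).
$$

Taking $R=\varepsilon\sqrt t/5$, we may assume that

$$
t=25/\varepsilon^2,\qquad |y|\ge5,\qquad U(1)=1.
$$

All constants in this proof depend only on $N,K,\varepsilon,a,b$.

Fix a smooth $\eta:\mathbb R^N\to[0,1]$ with $\eta=0$ for $|x|\le1$ and $\eta=1$ for $|x|\ge2$. Define

$$
d(x)=\sqrt{1+|x|^2}+|y|-5,
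$$

$$
w_1(x,s)=\eta(x)\,\Gamma(x-y,s),\qquad w_2(x,s)=U(x)\,e^{-d(x)^2/(as)}.
$$

We claim that $e^{Ms}(w_1+w_2)$ is a supersolution for some constant $M$.

The function $d$ is positive and convex, and $|\nabla d|\le\min\{1,|x|\}$. So (4) gives $\mathcal Ld\ge-2K$. By (7),

$$
\begin{aligned}
\frac{Pw_2}{w_2}&=\frac{d^2}{as^2}-\frac{4d^2|\nabla d|^2}{a^2s^2}+\frac{2|\nabla d|^2+2d\,\mathcal Ld}{as}\\
&\ge(a-4)\Big(\frac d{as}\Big)^2-4K\,\frac d{as}\ \ge\ -\frac{4K^2}{a-4}.
\end{aligned}
$$

Next,

$$
Pw_1=Vw_1-\Gamma\Delta\eta-2\nabla\eta\cdot\nabla\Gamma .
$$

The first term is at least $-Kw_1$. The other two are supported in $1\le|x|\le2$. There $U\asymp1$ and $|x-y|\ge|y|-2\ge d(x)\ge1$. Since $a>4$,

$$
\Gamma(z,s)+|\nabla\Gamma(z,s)|\le Ce^{-|z|^2/(as)}\qquad(|z|\ge1,\ s>0).
$$

Hence $Pw_1\ge-Kw_1-Cw_2$. Adding the two estimates gives $P(w_1+w_2)\ge-M(w_1+w_2)$, which proves the claim.

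Apply (9) to $w=e^{Ms}(w_1+w_2)$. We have $w(z,\delta)\ge\eta(z)\Gamma(z-y,\delta)$ and $\eta(y)=1$. Letting $\delta\to0$ and then $n\to\infty$ gives

$$
p(x,y,t)\le e^{Mt}\big(w_1(x,t)+w_2(x,t)\big).
$$

Recall that $t$ is now a fixed constant. By (5) and $d\ge\max\{1,|x|\}$, we have $\eta\le C\phi_t$ and $U\le Cd^K\phi_t$. The first inequality gives the required bound for $w_1$. The second, together with $a<b$ and $|x-y|\le d+5$, gives

$$
w_2(x,t)\le C\phi_t(x)\,d^Ke^{-d^2/(at)}\le C\phi_t(x)\,e^{-(d+5)^2/(bt)}\le C\phi_t(x)\,e^{-|x-y|^2/(bt)}.\qquad∎
$$

**Lemma 3 (second barrier).** *If $0<|x|\le\varepsilon\sqrt t$, then for all $y\in X$,*

$$
p(x,y,t)\le C\,\frac{U(x)U(y)}{v(\sqrt t)}.
$$

*Proof.* Fix $y$, and first let $|\xi|=\varepsilon\sqrt s$. By (5), $U(\xi)\asymp U(\sqrt s)$ and

$$
\phi_s(y)\le\frac{U(y)}{U(\sqrt s)}\Big(1+\frac{|\xi-y|}{\sqrt s}\Big)^K.
$$

Apply Lemma 2 with pole $\xi$. Its Gaussian factor absorbs the last power, so

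$$
p(\xi,y,s)=p(y,\xi,s)\le C_1\frac{U(\xi)U(y)}{v(\sqrt s)}\qquad(|\xi|=\varepsilon\sqrt s,\ s>0). \tag{10}
$$

Take $n>\sqrt t$ with $x,y\in\Omega_n$, and consider the region

$$
D=\{(\xi,s):\ 1/n<|\xi|<\varepsilon\sqrt s,\ \ 0<s\le t\}.
$$

On $\overline D$ we have $s\ge(n\varepsilon)^{-2}$, so $p_n(\xi,y,s)$ is continuous there. The parabolic boundary of $D$ has two parts. On $|\xi|=1/n$ we have $p_n=0$, and on $|\xi|=\varepsilon\sqrt s$ we have (10).

Suppose $t\le T$, and put

$$
w_3(\xi,s)=U(\xi)\Big(\frac ts\Big)^{\kappa}\Big(1-\frac{\kappa F(\xi)}s\Big).
$$

By (7) and $\mathcal LF=1$,

$$
Pw_3=\kappa(\kappa+1)\,t^\kappa s^{-\kappa-2}\,UF\ge0.
$$

By (8) and (5), $w_3\ge\frac12U(\xi)\,v(\sqrt t)/v(\sqrt s)$ on $\overline D$. Therefore

$$
p_n(\xi,y,s)\le\frac{2C_1U(y)}{v(\sqrt t)}\,w_3(\xi,s)
$$

on the parabolic boundary of $D$, and hence on $\overline D$. Evaluate at $(x,t)$, use $w_3(x,t)\le U(x)$, and let $n\to\infty$. This proves the lemma for $t\le T$.

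There remains case (II) with $t>1$. Here $v(\sqrt t)\le Cv(\sqrt s)$ for $1\le s\le t$. By (10) and the result at time $1$, the stationary solution $CU(y)U(\xi)/v(\sqrt t)$ dominates $p_n(\xi,y,s)$ on the parabolic boundary of $D\cap\{s>1\}$. It therefore dominates at $(x,t)$. Let $n\to\infty$. ∎

*Proof of Theorem A.* If $|y|\ge\varepsilon\sqrt t$, then $\phi_t(y)\asymp1$ by (5), and Lemma 2 gives (2). The case $|x|\ge\varepsilon\sqrt t$ is symmetric. If $|x|,|y|<\varepsilon\sqrt t$, the Gaussian factor in (2) is bounded below, and Lemma 3 gives (2). Finally, $p\ge p_n>0$ for large $n$. ∎

## 4. The lower bound

**Proposition 4.** *The bound (3) holds if and only if we are in case (I).*

*Proof.* Suppose (3) holds. Applying (9) to $w=U$ gives $\int p(x,y,t)U(y)\,dy\le U(x)$. Take $t=r^2$ and $|x|<r$, and restrict the integral to $|y|<r$. Then (3) gives $\int_{B(0,r)}U^2\le Cv(r)$. This is (6) for all $r$, so we are in case (I).

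Conversely, assume (I).

**Step 1: (3) holds when $|x|,|y|\ge\varepsilon\sqrt t$.** Here $\phi_t(x)\asymp\phi_t(y)\asymp1$. Let $e$ be a unit vector bisecting the angle between $x$ and $y$. If they point in opposite directions, take $e\perp x$, which is possible since $N\ge2$.

Suppose the angle is at most $2\pi/3$. Then $x\cdot e$ and $y\cdot e$ are at least $\varepsilon\sqrt t/2$. On the half-space $\Pi=\{z:z\cdot e>\varepsilon\sqrt t/4\}$ we have $V\le C/t$. The distances $\delta_x,\delta_y$ from $x,y$ to $\partial\Pi$ are at least $\varepsilon\sqrt t/4$. Comparison with the Dirichlet heat kernel of $\Pi$, which is given by reflection, yields

$$
p(x,y,t)\ge e^{-C}\big(1-e^{-\delta_x\delta_y/t}\big)\Gamma(x-y,t)\ge c\,\Gamma(x-y,t).
$$

Suppose the angle exceeds $2\pi/3$, so that $|x|,|y|\le|x-y|$. Every $z\in B=B(2\sqrt t\,e,\sqrt t)$ has $|z|\ge\sqrt t$ and makes an angle at most $\pi/6+\pi/2=2\pi/3$ with each of $x$ and $y$. Also $|x-z|,|y-z|\le|x-y|+3\sqrt t$. The semigroup property and the previous case give

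$$
p(x,y,t)\ge c\int_B\Gamma(x-z,t/2)\,\Gamma(z-y,t/2)\,dz\ge c\,t^{-N/2}e^{-C|x-y|^2/t}.
$$

**Step 2: moving one point inside.** Fix $y$ and $t$. Put $R=\varepsilon\sqrt t$ and

$$
m=\min\{p(\xi,y,s):\ |\xi|=R,\ t/2\le s\le t\}.
$$

We claim that

$$
p(x,y,t)\ge\frac m2\,\frac{U(x)}{U(R)}\qquad(0<|x|\le R). \tag{11}
$$

The function

$$
S(r)=\int_1^r\frac{\rho\,d\rho}{v(\rho)}
$$

satisfies $\mathcal LS=0$. Also $S(0+)=-\infty$, since $v\sim r^{2+2k_1}$ at $0$. By (7), for each $\delta>0$ the function

$$
w(\xi,s)=\frac{2m}t\,\frac{U(\xi)}{U(R)}\Big(s-\frac{3t}4+F(\xi)-\delta\big(S(R)-S(\xi)\big)\Big)
$$

solves $Pw=0$.

Consider it for $0<|\xi|\le R$ and $t/2\le s\le t$. By (8), $0\le F\le t/4$ there. Thus $w\le0$ at $s=t/2$, and $w\le m$ on $|\xi|=R$. Moreover $w\le0$ for all sufficiently small $|\xi|$. The maximum principle on an annulus gives $w(x,t)\le p(x,y,t)$. Letting $\delta\to0$ proves (11).

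**Step 3: conclusion.** Let $|x|\le R$, $|\xi|=R$ and $t/2\le s\le t$. Then $|\xi-y|^2\le2|x-y|^2+8t$, and (5) gives

$$
\phi_s(\xi)\asymp1,\qquad\phi_s(y)\asymp\phi_t(y),\qquad U(x)/U(R)\asymp\phi_t(x).
$$

So if (3) holds at all these points $(\xi,y,s)$, then by (11) it holds at $(x,y,t)$, with new constants.

Apply this first with $|y|\ge\varepsilon\sqrt t$, using Step 1. By symmetry, (3) now holds whenever at least one of the two points has norm at least $\varepsilon\sqrt t$. Since $|\xi|\ge\varepsilon\sqrt s$, a second application covers every $y$. ∎

## 5. Criticality and the remaining statements

**Lemma 5.** *$H$ is critical if and only if $U$ is small.*

*Proof.* For Lipschitz $f$ with compact support in $X$, integration by parts gives the ground state identity $q(Uf)=\int U^2|\nabla f|^2$. By Lemma 1, $S(\infty)=\infty$ exactly when $U$ is small.

If $S(\infty)=\infty$, the functions $f_j=(1-|S|/j)_+$ have compact support in $X$ and increase to $1$. They satisfy $q(Uf_j)=2|\mathbb S^{N-1}|/j\to0$. Hence $H-\delta W\ge0$ fails for every nonzero $W\ge0$ and every $\delta>0$, so $H$ is critical.

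If $S(\infty)<\infty$, the Cauchy–Schwarz inequality along the ray in direction $e$ gives

$$
f(re)^2\le\big(S(\infty)-S(r)\big)\int_0^\infty|\partial_\rho f(\rho e)|^2\,U(\rho)^2\rho^{N-1}\,d\rho .
$$

Consequently, for every $R>0$,

$$
\int_{B(0,R)}(Uf)^2\,dx\le q(Uf)\int_0^R\big(S(\infty)-S(r)\big)\,v(r)\,\frac{dr}r .
$$

The last integrand is $O(r|\log r|)$ at $0$, so the integral is finite. Thus $H$ is subcritical. ∎

*Proof of Theorem B.* The inequality $A^-(\lambda_2)>-N/2$ means $k_2<1$. By Lemma 5, $(*)$ is therefore case (I). Apply Proposition 4. ∎

**Theorem 1.1 of [IKO].** Its parts (1)–(3) concern the existence, uniqueness, positivity and asymptotics of $U$. They are contained in Lemma 1, its proof, and Lemma 5.

Part (4) concerns $H_\mu=H-\mu W$, where $H$ is subcritical and $W\in C_c([0,\infty))$ is nonnegative and nonzero. Let $\mu_*=\sup\{\mu:H_\mu\ge0\}$. Then $0<\mu_*<\infty$ and $H_{\mu_*}\ge0$. By maximality, $H_{\mu_*}$ is critical and $H_\mu$ is not nonnegative for $\mu>\mu_*$. For $\mu<\mu_*$ we have $H_\mu\ge(1-\mu_+/\mu_*)H$ as forms, so $H_\mu$ is subcritical. This is the assertion of part (4).

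**Theorem 1.2 of [IKO].** Suppose $\omega=U^2$ is an $A_2$ weight, and write $\omega(B)=\int_B\omega$. The $A_2$ inequality and (5) give

$$
\int_{B(0,r)}U^2\le Cr^{2N}\Big(\int_{r/2<|z|<r}U^{-2}\Big)^{-1}\le Cv(r).
$$

So we are in case (I), and both (2) and (3) hold. Moreover, in case (I),

$$
\omega(B(x,r))\asymp r^N\,U(\max\{|x|,r\})^2 .
$$

For the lower estimate, apply (5) on the ball of radius $r/4$ centred at $x+\frac r2\frac x{|x|}$. For the upper estimate, use (5) if $|x|\ge2r$. Otherwise use $B(x,r)\subset B(0,3r)$ together with (6) and (5). It follows that

$$
t^{-N/2}\phi_t(x)\phi_t(y)\asymp\frac{U(x)U(y)}{\sqrt{\omega(B(x,\sqrt t))\;\omega(B(y,\sqrt t))}} .
$$

Substituting this into (2) and (3) gives Theorem 1.2 of [IKO], including its refinement to any $b>4$.

**Remark.** The operator can also be described, as in [IKO], by the weighted form $\int U^2|\nabla f|^2$ on $L^2(U^2dx)$. The cutoffs $\min\{1,(1+S/j)_+\}$ vanish near the origin, increase to $1$, and have energy $O(1/j)$. Closing this form on $C_c^\infty(X)$ or on $C_c^\infty(\mathbb R^N)$ therefore gives the same kernel.
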